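# Exact counting of the unstable modes of a multiscale network through odd walks in its influence topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Routh–Hurwitz conditions can be written in terms of the cycles of a network's influence topology, but the resulting sums are exponentially long and their terms cancel. I give a rule that avoids these sums. For any influence topology, it returns the exact number of unstable eigenvalues from optimal assignments and shortest paths, in strongly polynomial time, whenever a computable separation margin exceeds an explicit threshold. The main difficulty comes from eigenvalues that are purely imaginary at leading order. Their real parts are shown to be fixed by a single cheapest odd walk in a residual graph. If the logarithms of the parameters are spread over a range $L$, the rule applies outside a fraction of parameter space that is at most a polynomial in the network size divided by $L$. It also gives every vertex of the Newton polytope of the Hopf determinant. In contrast, the full Hurwitz determinants have no cancellation-free expansion unless NP = coNP. An asymptotic form of the rule is derived for arbitrary fixed stoichiometry.

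## I. Introduction

In 1868, Maxwell reduced the steady running of a governor to a question about the real parts of the roots of a polynomial [1]. Routh and Hurwitz answered that question with a sequence of determinants [2]. A century later, Clarke expanded these determinants in the feedback cycles of a chemical network and proposed to locate instabilities from their dominant terms [3].

Kinkhabwala [4] formulated such an analysis for arbitrary networks through the *influence topology*, the signed bipartite graph that Banaji and Craciun had introduced as the DSR graph [5]. He expressed the Hurwitz determinants through its cycles and counted unstable eigenvalues over a reduced stability phase space. His worked phase spaces have at most three species, and he left open the problem, inherited from Clarke, of removing the cancellations from these expressions.

Later work has mostly taken one of two routes. The Newton polytope method [6] finds Hopf bifurcations from dominant terms, but requires the determinants to be expanded first. Other methods avoid the determinants and give one-sided conditions. These include graph conditions that exclude Hopf bifurcation [7], nested cycle covers that permit stability [8], and the unstable and oscillatory cores of Vassena, Stadler and Blokhuis [9,10].

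A separate line of work treats parameters of widely different magnitudes. Gorban and Radulescu solved this problem for monomolecular networks [11], and Unterberger has estimated the leading eigenvalue of autocatalytic networks [12]. For general matrices, Murota's algorithm generates eigenvalue expansions term by term [13]. Akian, Bapat and Gaubert obtain the leading term of each eigenvalue from an assignment problem [14], which is the closest precedent for the present work. Leading terms do not decide stability, however. On open regions of parameter space some of them are purely imaginary, and the real part may first appear at an order that grows with the size of the network.

This manuscript closes that gap. To my knowledge, the following results are new:

1. a topological formula for these real parts, and hence for the exact number of unstable eigenvalues, valid at finite parameter values (Theorem 1);
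2. a polynomial bound on the fraction of phase space that the formula leaves undecided (Theorem 2);
3. a description of all dominant terms of the Hopf determinant (Corollary 2);
4. a proof that complete removal of the cancellations is impossible unless NP = coNP (Theorem 3);
5. an asymptotic extension to fixed stoichiometry (Theorem 4).

## II. Characteristic polynomial as a sum over packings

Perturbations of a steady state are governed by $\mathbf H=\mathbf{JS}$. Here $J_{i\kappa}$ is the derivative of reaction $\kappa$ with respect to species $i$, and $S_{\kappa j}$ is its stoichiometry for species $j$. The influence topology $G$ has a directed edge $e$ for each nonzero entry of $\mathbf J$ or $\mathbf S$, with value
$$h_e=\pm e^{u_e}.$$
The signs belong to the topology, and $u=(u_e)$ is free.

The characteristic polynomial factors over strongly connected components, so I take $G$ to be strongly connected. It has $n$ species, $m$ reactions, $E$ edges and cycle rank $\beta=E-n-m+1\ge1$. The length of a cycle is its number of species.

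A *packing* is a possibly empty set of disjoint directed cycles. For a packing $F$ of $G$, let $|F|$ be its total length and $u(F)$ the sum of $u_e$ over its edges. Let $\mathbf W$ be the weighted adjacency matrix of $G$. Let $\mathbf D$ be diagonal, with entry $\lambda$ at species and $1$ at reactions. A Schur complement and the Leibniz formula give the bipartite cycle expansion of [4]:
$$p(\lambda)=\det(\lambda\mathbf I-\mathbf H)=\det(\mathbf D-\mathbf W)=\lambda^n\sum_F T_F,\qquad T_F=(-1)^{\#\text{cycles}}\lambda^{-|F|}\prod_{e\in F}h_e. \tag{1}$$

Distinct packings are distinct elements of the cycle space modulo 2, so there are at most $2^\beta$ of them. If $\nu$ is the largest value of $|F|$, at least $n-\nu$ eigenvalues vanish. I write $p=\sum_j a_j\lambda^{n-j}$, with $a_j=0$ outside $0\le j\le n$. The Hurwitz determinants are $\Delta_d=\det(a_{2i-j})_{i,j=1}^d$.

## III. Residual graph

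Split each node $x$ into vertices $x^-$ and $x^+$, joined by an arc $x^-\to x^+$ of *gain* $1/D_{xx}$. An edge $e$ from $x$ to $x'$ becomes an arc $x^+\to x'^-$ of gain $h_e$.

For a packing $F$, form the *residual graph* $\Gamma_F$ by reversing every arc along the cycles of $F$ and replacing its gain $g$ by $-1/g$. This is a form of Mason's inversion of a signal flow graph [15]. Reversing cycles preserves strong connectivity.

The product of the gains along a walk $X$ has the form
$$g_X(\lambda)=\varepsilon(X)\,e^{u(X)}\lambda^{-\ell(X)},\qquad \varepsilon(X)=\pm1 .$$
A species arc contributes $1$ to $\ell(X)$, or $-1$ if it is reversed. I call $X$ odd or even according to $\ell(X)$.

Regard $x^+$ as a row and $x^-$ as a column of $\mathbf M=\mathbf D-\mathbf W$. Packings of $G$ are then perfect matchings of rows to columns. In $\Gamma_F$, a matched entry $M$ runs from column to row with gain $1/M$. An unmatched entry runs from row to column with gain $-M$. The cycles of $\Gamma_F$ are therefore the alternating cycles.

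Switching the matching along a cycle $C$ with $t$ matched entries multiplies its Leibniz term by $(-1)^{t-1}(-1)^tg_C=-g_C$. Packings $\mathcal C$ of $\Gamma_F$ thus correspond bijectively to packings of $G$, and
$$\Phi(\lambda):=\frac{p(\lambda)}{\lambda^nT_F}=\sum_{\mathcal C}\prod_{C\in\mathcal C}(-g_C). \tag{2}$$
The switch adds $\ell(C)$ to $|F|$, adds $u(C)$ to $u(F)$, and reverses $C$ in the residual graph. It follows that $\Gamma_F$ has an odd cycle exactly when $G$ does.

## IV. Cycle hierarchy

Start from $F_0=\emptyset$. At step $k$, let $\Gamma_k$ be the residual graph of $F_{k-1}$. Among its cycles with $\ell>0$, choose a cycle $Q_k$ that maximizes $u/\ell$, and set
$$\ell_k=\ell(Q_k),\qquad \gamma_k=u(Q_k)/\ell_k .$$
Switch along $Q_k$ to obtain $F_k$. Stop when no cycle with $\ell>0$ remains. By Sec. III, the last packing has length $\nu=\sum_k\ell_k$.

Define the *cost* of a walk in $\Gamma_k$ by
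$$c_k(X)=\gamma_k\ell(X)-u(X),$$
so that $|g_X|=e^{-c_k(X)}$ on the circle $|\lambda|=e^{\gamma_k}$. The cycle $Q_k$ has cost zero.

No cycle of $\Gamma_k$ has negative cost. Equivalently, $F_{k-1}$ maximizes $u(F)-\gamma_k|F|$. This is clear for $k=1$. If it holds at step $k$, then $F_k$ is also a maximizer at $\gamma_k$, which forces $\gamma_{k+1}\le\gamma_k$. Lowering $\gamma$ cannot lower the cost of a cycle with $\ell\le0$. Cycles with $\ell>0$ have nonnegative cost at $\gamma_{k+1}$ by its definition.

The equation $g_{Q_k}(\zeta)=1$ has $\ell_k$ roots, equally spaced on the circle $|\zeta|=e^{\gamma_k}$. These are the leading-order eigenvalues of [13,14]. Two of them are imaginary exactly when $\ell_k$ is even and $\varepsilon(Q_k)=(-1)^{\ell_k/2}$. I call such a step *resonant*.

## V. Odd routes

Let $o$ be the first vertex of $Q_k$ in some fixed ordering. The *parity cover* of $\Gamma_k$ has vertices $(x,0)$ and $(x,1)$ for each vertex $x$. Each arc lifts to two arcs, which change the second coordinate exactly when the arc is odd.

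A *route* is a simple path from $(o,0)$ to $(o,1)$ in this cover. It projects to an odd closed walk that meets $o$ only at its ends and uses no arc more than twice. Routes exist whenever $G$ has an odd cycle. For even $\ell_k$, let $P_k$ be a cheapest route.

For an odd walk $X$, put
$$\chi(X)=\varepsilon(X)\,(-1)^{(\ell(X)-1)/2}.$$
This is the sign of the real number $\zeta g_X(\zeta)$ for imaginary $\zeta\ne0$.

The *margin* $\mu(u)$ is the minimum, over all steps, of the following quantities:

- (a) the cost of any cycle of $\Gamma_k$ other than $Q_k$;
- (b) for even $\ell_k$, the excess $c_k(X)-c_k(P_k)$ of any route $X$ other than $P_k$.

The hierarchy, the routes and the margin can be computed in strongly polynomial time. The function $\max_F[u(F)-\gamma|F|]$ is convex with at most $n+1$ linear pieces, so $O(n)$ assignment problems give all the $F_k$ [13,16]. Each $P_k$ is a shortest path in a graph without negative cycles. A second-cheapest cycle or route omits an arc of the cheapest one, so it is found by deleting those arcs in turn and repeating the shortest path computation.

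## VI. Unstable root counting through cycles and routes

**Theorem 1.** *Suppose that*
$$\mu\ \ge\ \mu_0:=\beta\ln4+\ln(100n),$$
*and put $\eta=4^\beta e^{-\mu}$, so that $n\eta\le1/100$.*

*(i) There are exactly $\nu$ nonzero eigenvalues. For each step $k$ and each root $\zeta$ of $g_{Q_k}(\zeta)=1$, one of them equals $\zeta e^z$ with $|z|\le2\eta/\ell_k$.*

*(ii) If $\ell_k$ is even and $G$ has an odd cycle, the eigenvalues $\lambda,\lambda'$ belonging to $\zeta,-\zeta$ satisfy*
$$\lambda+\lambda'=\frac{2}{\ell_k}\,\zeta\,g_{P_k}(\zeta)\,(1+\theta),\qquad|\theta|\le20n\eta. \tag{3}$$

*(iii) If $G$ has an odd cycle, no nonzero eigenvalue is imaginary, and the number of eigenvalues with positive real part is*
$$N_+=\frac\nu2+\frac12\sum_{\ell_k\ \mathrm{odd}}\chi(Q_k)+\sum_{k\ \mathrm{resonant}}\chi(P_k). \tag{4}$$
*If $G$ has no odd cycle, each resonant step gives one exactly imaginary pair, and $N_+$ equals $\nu/2$ minus the number of resonant steps.*

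*Proof.* Fix a step, drop the index $k$, and put $\rho=1/(4n)$. On the annulus $\big|\ln|\lambda|-\gamma\big|\le\rho$, every walk satisfies $|g_X|\le e^{-c(X)+|\ell(X)|\rho}$.

**Location of the eigenvalues.** Every packing of $\Gamma$ has $|\ell|\le n$. All packings other than $\emptyset$ and $\{Q\}$ cost at least $\mu$. Since $2^\beta e^{1/4}\le4^\beta$, Eq. (2) gives
$$\big|\Phi(\zeta e^z)-(1-e^{-\ell z})\big|\le\eta\qquad(|z|\le\rho). \tag{5}$$

On this disc, $|1-e^{-\ell z}|\ge\frac45\ell|z|$. By Rouché's theorem, $\Phi(\zeta e^z)$ has exactly one zero in the disc, and that zero satisfies $|z|\le2\eta/\ell$.

Discs belonging to the same step give disjoint sets of $\lambda$, because $2\pi/\ell>2\rho$. For consecutive steps, the reverse of $Q_k$ is a cycle of $\Gamma_{k+1}$ of cost $(\gamma_k-\gamma_{k+1})\ell_k\ge\mu$. Hence $\gamma_k-\gamma_{k+1}>2\rho$, and the annuli are disjoint. We have found $\nu$ distinct nonzero eigenvalues, which proves (i).

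**Reduction to returning walks.** Now let $\ell$ be even, so that $n\ge2$. Let $\Phi_o$ be the sum (2) restricted to packings that avoid $o$. As above, $|\Phi_o-1|\le\eta$ on the annulus. The Schur complement at $o$ gives
$$\Phi=\Phi_o\,(1-R).$$
As a formal series in the arc gains, $R$ is the sum of the gains of all walks that leave $o$ and end at their first return to $o$.

Put $f(z)=1-R(\zeta e^z)$. By Eq. (5), $f(z)=1-e^{-\ell z}+\psi(z)$ with $|\psi|\le2\eta$ for $|z|\le\rho$. Cauchy's estimate gives $|\psi'|\le16n\eta$ for $|z|\le\rho/2$. Therefore
$$|f'(z)/\ell-1|\le3\eta+8n\eta\le10n\eta\qquad(|z|\le2\eta/\ell). \tag{6}$$

Write $\lambda=\zeta e^z$ and $\lambda'=-\zeta e^{z'}$, and let $R_{\rm odd}(\lambda)=\frac12[R(\lambda)-R(-\lambda)]$. Since $R(\lambda)=R(\lambda')=1$, we have the exact identity
$$f(z)-f(z')=2R_{\rm odd}(\zeta e^{z'}). \tag{7}$$

**The odd part.** The series $R_{\rm odd}$ sums the walks from $(o,0)$ to $(o,1)$ in the parity cover that meet neither vertex in between. Mason's gain formula [15], which is Cramer's rule expanded in cycles, turns it into a finite sum over routes:
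$$R_{\rm odd}=\sum_{X}g_X\,\frac{\widetilde\Phi_X}{\widetilde\Phi}. \tag{8}$$
Here $\widetilde\Phi$ is the sum (2) over packings of the cover that avoid both lifts of $o$. The sum $\widetilde\Phi_X$ is over packings that avoid $X$ as well.

The cover is connected and has cycle rank $2\beta-1$. It therefore has at most $2^{2\beta-1}$ packings and at most $2^{2\beta-1}$ routes, each with $|\ell|\le2n$. A cycle of the cover that avoids both lifts of $o$ projects to a union of cycles different from $Q$, so it costs at least $\mu$.

Using $e^{2n\rho}<2$, we see that $\widetilde\Phi$ and every $\widetilde\Phi_X$ lie within $\eta$ of $1$. Likewise, the gains of all routes other than $P$ have total modulus at most $\eta|g_P(\zeta)|$. Since $|z'|\le\eta$, it follows that
$$\left|\frac{R_{\rm odd}(\zeta e^{z'})}{g_P(\zeta)}-1\right|\le(e^{2n\eta}+\eta)\frac{1+\eta}{1-\eta}-1\le4n\eta. \tag{9}$$

Finally, $\lambda+\lambda'=\zeta(e^z-e^{z'})$ equals $\zeta(z-z')$ up to a relative error $n\eta$. Integrate Eq. (6) from $z'$ to $z$ and insert Eqs. (7) and (9). This gives Eq. (3) with
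$$|\theta|\le\frac{(1+4n\eta)(1+n\eta)}{1-10n\eta}-1\le20n\eta .$$

**Counting.** A root $\zeta$ that is not imaginary lies at an angle of at least $\pi/(2n)>\rho$ from the imaginary axis. Its eigenvalue therefore lies on the same side of the axis.

For odd $\ell$, exactly $(\ell+\chi(Q))/2$ of the roots lie to the right. For even $\ell$, the roots that are not imaginary divide equally between the two sides.

If $\zeta$ is imaginary, uniqueness in the discs gives $\lambda'=\bar\lambda$. Eq. (3) then shows that $\mathrm{Re}\,\lambda$ is nonzero with sign $\chi(P)$. A resonant step thus contributes $\ell/2+\chi(P)$, and summing over the steps gives Eq. (4).

If $G$ has no odd cycle, Eq. (1) shows that the spectrum is invariant under $\lambda\mapsto-\bar\lambda$. The single eigenvalue near an imaginary $\zeta$ must then lie on the axis. ∎

Under the hypothesis of Theorem 1, the nonzero eigenvalues are therefore all stable exactly when every $Q_k$ has $\varepsilon(Q_k)=-1$ and has either length one, or length two and a cheapest route with $\chi(P_k)=-1$.

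The theorem also supplies a sufficient condition for the eigenvalue crossing that underlies a Hopf bifurcation.

**Corollary 1.** *Suppose that $u$ and $u'$ both have margin at least $\mu_0$ and the same last packing, but different values of $N_+$. Then $a_\nu\ne0$ along the segment from $u$ to $u'$, and a nonzero imaginary pair of eigenvalues occurs on it.*

*Proof.* At both ends, the last packing exceeds every other packing of length $\nu$ by at least $\mu_0$ in $u(F)$. By linearity this holds along the segment. Since $2^\beta e^{-\mu_0}<1$, the coefficient $a_\nu$ cannot vanish. The $\nu$ nonzero eigenvalues vary continuously, so a pair must meet the imaginary axis away from zero. ∎

## VII. Stability phase space

Once the $Q_k$ and $P_k$ are specified, all costs are linear in $u$. Each outcome of the rule with $\mu>0$ therefore holds on an open convex polyhedral cone, and the part of this cone with $\mu\ge\mu_0$ is a convex polyhedron on which $N_+$ is constant.

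Costs of closed walks are unchanged by rescaling species, reactions or time. The cones thus descend to a space of dimension $\beta-1=E-n-m$, the usual count for diagonal similarity [17]. For the Brusselator this is three, where [4] uses four parameters.

There may be exponentially many cones. Even so, the region near their walls is polynomially thin. The proof adapts the isolation argument of Mulmuley, Vazirani and Vazirani [18].

**Theorem 2.** *Fix $u_e$ arbitrarily on a set of edges containing no undirected cycle. Let the other $u_e$ be independent, with densities at most $1/L$. Then, for every $t>0$,*
$$\Pr(\mu<t)\le\frac{100\,\beta n^4\,t}{L}. \tag{10}$$

*Proof.* Extend the fixed set to a spanning tree and condition on the values on the tree. Call the remaining $\beta$ edges *chords*. A circulation that vanishes on all chords is zero. In particular, distinct packings almost surely have distinct values of $u(F)$.

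For a closed walk $X$ in $\Gamma_k$, let $y_e(X)$ count its traversals of $e$, with a minus sign if $e$ is reversed. The circulation $y(X)$ determines the multiset of arcs of $X$. The coefficient of $u_e$ in $c_k(X)$ is the *slope*
$$\frac{\ell(X)}{\ell_k}\,y_e(Q_k)-y_e(X). \tag{11}$$
If two closed walks have equal slopes on all chords, their arc multisets differ by a multiple of $Q_k$.

**Near ties involve different slopes.** Suppose that $\mu<t$. I claim that, at some step, a cheapest cycle or route has a competitor of the same kind whose excess cost is below $t$ and whose slope differs on some chord.

In case (a) of the margin this is immediate, because no other cycle is a multiple of $Q_k$. Otherwise all cycles different from $Q_k$ have positive cost, and there is a cheapest route $X$ with a competitor $X'\neq X$. Both leave $o$ exactly once. Equal slopes would therefore force equal arc multisets, and in particular equal costs.

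Suppose that this happens. Let $U$ be the longest common initial part of the two routes. It ends at a vertex $x\neq o$, which $X$ leaves by an arc $\alpha$ and $X'$ by a different arc $\alpha'$. Each route must use both arcs, and each leaves $x$ at most twice. Hence
$$X=UCV,\qquad X'=UC'V',$$
where $C$ and $C'$ are odd closed walks at $x$. The walks $C$ and $V'$ begin with $\alpha$, while $C'$ and $V$ begin with $\alpha'$.

The walks $UCV'$ and $UC'V$ are odd and have total cost $2c_k(X)$. If either were not a route, deleting cycles of the cover would give a strictly cheaper route. Each therefore costs at least $c_k(X)$, so both are cheapest routes. The first uses $\alpha$ twice, so its multiset differs from that of $X$. This proves the claim.

**Measure of the near ties.** Fix a chord $e$ and all coordinates except $u_e$. Classify packings by their length and by whether they contain $e$. The best packing in each class does not depend on $u_e$. Since $F_{k-1}$ and $F_k$ are best in their classes, at most $4\binom{n+1}2\le4n^2$ such pairs occur as $u_e$ varies.

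Fix one pair, which determines $\Gamma_k$, $Q_k$ and $o$. By Eq. (11), the cycles have at most $2(2n+1)\le6n$ distinct slopes in $u_e$. The routes have at most $3\cdot2n$. Distinct slopes differ by at least $1/n$.

Within either family, keep the lowest cost line of each slope. Its height above the lower envelope is a convex function of $u_e$. Wherever the height is positive, its slope has modulus at least $1/n$. The height therefore lies in $(0,t)$ on a set of measure at most $2nt$. Exact ties between different slopes occur at only finitely many points.

Summing over chords, pairs, the two families and the slopes bounds the probability by $\beta\cdot4n^2\cdot2\cdot6n\cdot2nt/L$. ∎

Taking $t=\mu_0$ shows that Theorem 1 applies outside a fraction $O\!\big(\beta n^4(\beta+\ln n)/L\big)$ of any box of side $L$ in logarithmic parameters.

## VIII. Dominant terms of the Hopf determinant

By Orlando's formula [2], $|\Delta_{\nu-1}|=\prod_{i<j}|\lambda_i+\lambda_j|$, where the product runs over the $\nu$ roots of $p/\lambda^{n-\nu}$. Also $\Delta_\nu=a_\nu\Delta_{\nu-1}$. The *Hopf determinant* $\Delta_{\nu-1}$ is the one that vanishes at a Hopf bifurcation. Its dominant terms can now be found without expanding it.

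**Corollary 2.** *Let $G$ have an odd cycle, and let $\mu(u)>0$. As a polynomial in the edge values, $\Delta_{\nu-1}$ has a unique monomial of largest modulus at $u$. Its coefficient is $\pm1$, and the logarithm of its modulus is the linear form*
$$\Lambda(u)=\sum_k\ell_k\Big(\nu-|F_k|+\frac{\ell_k-1}2\Big)\gamma_k-\sum_{\ell_k\ \mathrm{even}}\frac{\ell_k}2\,c_k(P_k). \tag{12}$$
*Every vertex of the Newton polytope of $\Delta_{\nu-1}$ arises in this way.*

*Proof.* Replace $u$ by $su$ and let $s\to\infty$. The margin becomes $s\mu$, so all relative errors in Theorem 1 tend to zero. A pair of eigenvalues from steps $k<k'$ contributes asymptotically $e^{s\gamma_k}$.

Within a step, scale the roots $\zeta$ to unit modulus. For odd $\ell$, the product of $|\zeta+\zeta'|$ over all $\zeta'\ne\zeta$ is $1$. For even $\ell$, the product over $\zeta'\ne\pm\zeta$ is $\ell/2$, so these unordered pairs contribute $(\ell/2)^{\ell/2}$. By Eq. (3), the $\ell/2$ opposite pairs contribute $(2/\ell)^{\ell/2}e^{-s\ell c(P)/2}$.

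The constants cancel, leaving $|\Delta_{\nu-1}|\sim e^{s\Lambda(u)}$ throughout the open cone containing $u$. Since $\Lambda$ is linear there, it is the exponent of a vertex monomial with coefficient of modulus one. Finally, every vertex dominates on an open set of directions, and by Theorem 2 this set contains points with $\mu>0$. ∎

## IX. Cancellations in the Hurwitz determinants

It is natural to ask for a similar description of all the terms. By a *cancellation-free expansion* I mean a representation of every $\Delta_d$, for every topology, as a sum of signed monomials in the $h_e$ indexed by diagrams, with these properties:

- each diagram has polynomial size;
- its validity, sign and monomial can be computed in polynomial time;
- no two diagrams have the same monomial and opposite signs.

There may be exponentially many diagrams. Eq. (1) is an expansion of this kind for the coefficients $a_j$. The use of complexity theory to exclude such formulas follows Ikenmeyer, Pak and Panova [19].

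**Theorem 3.** *Unless* NP = coNP, *the Hurwitz determinants have no cancellation-free expansion, even for topologies in which every cycle passes through one species.*

*Proof.* Given an acyclic digraph and pairs of vertices $(s_i,t_i)$, it is NP-complete to decide whether the pairs can be joined by arc-disjoint paths [20]. They cannot be joined exactly when, for some $j$, the first $j-1$ pairs can be joined but the first $j$ cannot.

For each $j$, I construct in polynomial time a coefficient of a Hurwitz determinant that is positive exactly in that case. The index $j$ and one positive diagram would then certify that the paths do not exist, which would give NP = coNP.

**A colored network.** Attach sources and sinks of degree one, with colors in $\{0,\dots,j\}$, as follows.

- For $1\le i<j$, a source of color $i$ feeds $s_i$, and $t_i$ feeds a sink of color $i$.
- A source of color $j$ feeds a new vertex, which feeds both $s_j$ and a sink $B$ of color $0$.
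- The vertex $t_j$ feeds a chain of $\tau$ new vertices ending in a sink $A$ of color $j$. Each chain vertex also has its own source and sink of color $j$.
- Sources and sinks of color $0$ are added until every inner vertex has equal indegree and outdegree.

A *decomposition* is a partition of the arcs into paths from sources to sinks. Let $N_1$ count the decompositions in which every path joins equal colors (type 1). Let $N_2$ count those for which this holds after exchanging the colors of $A$ and $B$ (type 2).

Once the paths of nonzero color have been chosen, the remaining arcs are balanced and acyclic, so they always decompose. Hence $N_1>0$ exactly when the first $j$ pairs can be joined. Likewise $N_2>0$ exactly when the first $j-1$ can, since color $j$ may then go directly to $B$.

In type 1, the paths can be switched independently at each chain vertex. Thus $N_1>0$ implies $N_1\ge2^\tau$. In type 2, a path of color $0$ must traverse the whole chain, so no switch is possible. Thus $N_2\le r!$, where $r$ is the number of arcs of the network with $\tau=0$. Choose the least $\tau$ with $2^\tau>r!$. Then $N_2-4N_1>0$ exactly in the required case.

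**Lengths.** Give color $0$ the offset $\alpha=0$, color $j$ the offset $1$, and each other color $i$ the offset $i+1$. List the sinks by increasing offset, with $B$ immediately before $A$.

Assign positive integer heights that increase along the inner arcs. Give each source height $-\alpha$. Give the sinks heights $b$ above all the others, increasing along the list in steps of $3$, except for a step of $2$ from $B$ to $A$. The length of an arc is its height difference, so a path has length $\alpha+b$.

Type 1 assigns offsets to sinks in sorted order. Any other assignment can be sorted by swapping inverted pairs. Each swap raises the sum of squared path lengths by $2\,\delta\alpha\,\delta b\ge4$. Equality requires a swap of colors $0$ and $j$ between $A$ and $B$. The sum of squares for type 2 is therefore exactly $4$ below that for type 1, and every other assignment gives less.

The type 2 lengths are distinct, and the paths to $B$ and $A$ have consecutive lengths $c$ and $c+1$. In type 1 these two lengths become $c-1$ and $c+2$.

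**The topology.** Take an even $d$ at least as large as every path length. Merge all sources and sinks into one hub. At the hub, add one loop of each length in $\{1,\dots,d\}$ that is absent from type 2. Regard all vertices as species, and replace each arc of length $l$ by a path through $l$ new reactions and $l-1$ new species.

Every cycle passes through the hub, so $-a_l$ is the sum of the cycles of length $l$. Consider the coefficient of $\prod_eh_e$ in
$$\Delta_d=\sum_{\sigma}\operatorname{sgn}\sigma\prod_{i=1}^da_{2i-\sigma(i)} .$$
The hub has outdegree $d$. Each contribution must therefore use $d$ cycles, namely the added loops and the paths of a decomposition. For every permutation $\sigma$,
$$\sum_i(2i-\sigma(i))^2=\sum_ii^2+2\sum_i(i-\sigma(i))^2. \tag{13}$$

A type 2 decomposition gives the lengths $1,\dots,d$. By Eq. (13), it occurs only for the identity, and contributes $+1$.

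A type 1 decomposition has a sum of squares larger by $4$. It occurs only for the transposition of $c$ and $c+1$. That term contains $a_{c-1}^2a_{c+2}^2$, so the decomposition contributes $-4$.

All other decompositions have a sum of squares below $\sum_i i^2$ and cannot occur. The coefficient is therefore $N_2-4N_1$. ∎

## X. Fixed stoichiometry

Theorem 2 allows the stoichiometries to be held fixed if their edges form a forest. In general, fixed stoichiometries create ties and exact cancellations, for instance through conservation laws. These can be handled by changing the residual graph.

Let $\mathbf S$ be any fixed real matrix. Let the nonzero Jacobian entries be $\pm e^{su_{i\kappa}}$, with the $u_{i\kappa}$ linearly independent over the rationals, and let $s\to\infty$.

Row $i$ of $\lambda\mathbf I-\mathbf{JS}$ is a sum of *options* $w_aV_a$. One option is $\lambda$ times the $i$th unit vector, and the others are $-J_{i\kappa}$ times row $\kappa$ of $\mathbf S$. A *selection* $F$ chooses one option $F(i)$ for each species, such that the chosen vectors are independent. These are the child selections of [9] with nonzero determinant. By multilinearity, they index the terms of $p$.

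Let $|F|$ count the Jacobian entries chosen by $F$, and let $u(F)$ be the sum of their exponents. At each breakpoint $\gamma_k$ of $\max_F[u(F)-\gamma|F|]$, exactly two selections $F_{k-1},F_k$ are optimal. This follows from rational independence, because three distinct zero-one vectors are never collinear.

For $F=F_{k-1}$, expand each unchosen option $a$ of species $i$ as $V_a=\sum_jK_{aj}V_{F(j)}$. Whenever $K_{aj}\ne0$, draw an arc $i\to j$ with label $a$ and gain $-K_{aj}w_a/w_{F(i)}$. Factoring out the chosen options gives Eq. (2) on this graph, with $p$ divided by the term of $F$. Define costs from the exponents alone, so that they depend only on the labels.

**Theorem 4.** *This graph has a unique cycle $Q_k$ of cost zero, and all its other cycles have positive cost. The nonzero eigenvalues are $\zeta(1+o(1))$, where $g_{Q_k}(\zeta)=1$. For even $\ell_k$, either $\lambda+\lambda'=0$ exactly, or*
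$$\lambda+\lambda'\sim\frac2{\ell_k}\,\zeta\,g_*(\zeta), \tag{14}$$
*where $g_*$ is the unique dominant term of $R_{\rm odd}$. It equals the sum of the gains of the cheapest routes whenever that sum is nonzero.*

*Proof.* I use a standard averaging argument from matroid intersection [21]. Suppose that a cycle $C$ and a different packing have the same labels. Close each arc $i\to j$ of the packing with the part of $C$ from $j$ to $i$. The resulting cycles cover every label equally often. This remains true after copies of $C$ are discarded. A positive multiple of the cost of $C$ is therefore a sum of costs of shorter cycles.

A shortest negative cycle would thus be the only packing on its labels. Its term could not cancel, and it would give a selection better than $F_{k-1}$. So there are no negative cycles.

By rational independence, a cycle of cost zero must carry exactly the labels of $F_k\setminus F_{k-1}$. Some packing carries these labels, and all its cycles have cost zero, so such a cycle exists. By the averaging argument it is unique.

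Eqs. (5)–(7) now hold with errors tending to zero. Moreover,
$$R_{\rm odd}(\lambda)=\frac{\Phi(-\lambda)\Phi_o(\lambda)-\Phi(\lambda)\Phi_o(-\lambda)}{2\,\Phi_o(\lambda)\Phi_o(-\lambda)},$$
where the denominator tends to $2$.

Each monomial of the numerator contains exactly one label of the species $o$. Two distinct monomials therefore cannot differ by a multiple of $Q_k$, so they have distinct costs. Either the numerator vanishes identically, in which case $z=z'$, or it has one dominant term $2g_*$. This gives Eq. (14), and Eq. (8) gives the last assertion. ∎

The unstable eigenvalues are then counted as in Theorem 1, with $\chi$ read from $g_*$. The selections are found by weighted matroid intersection [21]. The sum over the cheapest routes is found by dynamic programming on the acyclic graph of their arcs. The count thus takes polynomially many operations unless that sum cancels.

## XI. Jenkin–Maxwell network

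This network [1,4] has two disjoint 1-cycles with edge products $-r_1$ and $-r_2$. Both overlap a 3-cycle with product $-r_1r_2q_0$. Consider the regime
$$r_1\gg r_2,\qquad r_2\ll q_0\ll r_1^2/r_2 .$$

The first step takes the fast 1-cycle and gives $\lambda\approx-r_1$. The residual graph then has three cycles, with gains
$$-\frac{r_2q_0}{\lambda^2},\qquad-\frac{r_2}{\lambda},\qquad-\frac{\lambda}{r_1}.$$
The first of these is $Q_2$. It is resonant, with $\zeta^2=-r_2q_0$. Leading-order theory gives the same imaginary pair throughout this regime and leaves its stability undecided.

The cheapest route uses one of the other two cycles, together with $Q_2$ if that is needed to reach it. Eq. (3) gives
$$\mathrm{Re}\,\lambda\approx-\frac{r_2}2\quad(q_0\ll r_1),\qquad\qquad \mathrm{Re}\,\lambda\approx\frac{r_2q_0}{2r_1}\quad(q_0\gg r_1).$$
This recovers Maxwell's exact stability condition $r_1+r_2>q_0$ in the present regime. The instability is caused by the reversed 1-cycle, a walk of length $-1$ that exists only in the residual graph.

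## XII. Oscillator chain network

Join species $j$ and $j+1$ by a 2-cycle with edge product $-b_j$, for $1\le j<n$. Place a single 1-cycle with product $-h$ at species $n$. If $b_1$ dominates $h^2$ and the other $b_j$, the first step is resonant, with $\zeta^2=-b_1$.

The cheapest route runs to the end of the chain, around the 1-cycle and back. Eq. (3) gives
$$\mathrm{Re}\,\lambda\approx-\frac h2\prod_{j=2}^{n-1}\frac{b_j}{b_1}.$$
The real part thus first appears at order $n-2$ in the weak couplings. Changing the sign of any one of $b_2,\dots,b_{n-1}$ destabilizes the fast pair.

For $n=3$, the characteristic polynomial is $\lambda^3+h\lambda^2+(b_1+b_2)\lambda+hb_1$. The leading terms of $\Delta_2=h(b_1+b_2)-hb_1$ cancel. Eq. (12) gives the surviving term $hb_2$ directly.

## XIII. Discussion

Kinkhabwala proposed that stability be analyzed first through topology and then through algebra. Theorems 1 and 2 quantify this hierarchy for networks of any size. Away from thin neighborhoods of polyhedral walls, the signed graph and linear comparisons of logarithmic parameters determine the exact number of unstable eigenvalues. Corollary 2 and Theorem 3 address the cancellation problem from both sides. The dominant terms of the two highest determinants have an explicit description, whereas a cancellation-free description of all terms would imply NP = coNP.

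Several limits should be noted. The constants $\mu_0$ and Eq. (10) are worst-case bounds, and the latter is informative only for very wide parameter ranges. Nothing is claimed near the walls, where classical algebra is still needed. Which values of $u$ are attained depends on the kinetics, and passing from Corollary 1 to a periodic orbit requires further hypotheses. Theorem 3 concerns cancellations between equal products of edge values. It does not exclude a notation that merges only terms built from identical lists of cycles.

Two problems remain open. The first is to describe the dominant terms of the lower Hurwitz determinants, which Eq. (4) does not need. The second is to find $g_*$ efficiently for fixed stoichiometry when the cheapest routes cancel.
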